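\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Omega}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title[Test Functions on Worm Domains]{A direct proof of the irregularity of the\\
Bergman projection on worm domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barrett and \c{S}ahuto\u{g}lu on the
failure of $L^p$-Sobolev estimates for the Bergman projection on worm domains in
$\C^n$, including the critical order and the case $p=1$. The estimates fail on
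explicit test functions, which are found by one integration by parts on the worm
itself.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

For a bounded domain $\D\subset\C^n$, the holomorphic functions in $L^2(\D)$ form
a closed subspace $A^2(\D)$. We write $P:L^2(\D)\to A^2(\D)$ for the orthogonal
projection, known as the Bergman projection.

On many smooth bounded pseudoconvex domains $P$ preserves every $L^2$-Sobolev
space of positive order; see the survey \cite{BoasStraube99}. The worm domains of
Diederich and Forn\ae{}ss \cite{DiederichFornaess77} behave differently. Kiselman
\cite{Kiselman91} found that $P$ can destroy smoothness up to the boundary on a
nonsmooth worm. Barrett \cite{Barrett92} proved that on a smooth worm in $\C^2$
the $L^2$-Sobolev estimates fail from the order $\pi/(\text{total winding})$ on,
and Christ \cite{Christ96} went on to show that $C^\infty(\overline\D)$ is not
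preserved there either. Krantz and Peloso \cite{KrantzPeloso08} studied $L^p$
estimates on nonsmooth worms. Barrett and \c{S}ahuto\u{g}lu \cite{BS12} introduced
worm domains in $\C^n$ and proved irregularity in the $L^p$-Sobolev scale. Further
variants appear in \cite{KMPS23,KPS25}.

The established method, used in \cite{Barrett92,BS12} and surveyed in
\cite{MonguzziPeloso20}, has two stages. One expands the Bergman kernel of an
unbounded model domain by Fourier analysis and residues. One then transfers a
supposed estimate from the worm to the model by a limit of rescaled Bergman
projections. In this note we prove the theorem of \cite{BS12} without either
stage. We write down a function $f$ on the worm with
\[Pf=z_1^a\]
for a suitable complex number $a$, such that $f$ is smaller than $z_1^a$ in the
mean as $z_1\to0$. Truncations of $f$ then violate the Sobolev estimates.

Let $n\ge3$, $\alpha>0$ and $\beta>1$, and write
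$z=(z_1,z',z_n)\in\C\times\C^{n-2}\times\C$. The domain of \cite{BS12} is
$\D=\D_{\alpha\beta}=\{z:z_n\neq0,\ r(z)<0\}$, where
\[r(z)=\bigl|z_1-e^{2i\alpha\ln|z_n|}\bigr|^2+|z'|^2-1+\eta(z_n),\qquad
\eta(z_n)=\sigma(|z_n|^2-\beta^2)+\sigma(1-|z_n|^2).\]
Here $\sigma$ vanishes on $(-\infty,0]$ and equals $Me^{-1/t}$ for $t>0$. In
\cite{BS12} the constant $M$ is taken large to make $\D$ pseudoconvex; we need
only $M>e$.

Let $W^{p,s}(\D)$ be the $L^p$-Sobolev space of order $s$, with norm
$\|\cdot\|_{p,s}$ (infinite for functions outside the space). As usual, the spaces
of fractional order are obtained by interpolation between consecutive integer
orders. One may use either the complex method or the real method with second index
$p$; the proof covers both.

\begin{theorem}[Barrett--\c{S}ahuto\u{g}lu]\label{Theorem}
Suppose that $1\le p<\infty$ and
\[s\ge\frac{\pi}{2\alpha\ln\beta}+n\Bigl(\frac1p-\frac12\Bigr).\]
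Then $P$ does not preserve $W^{p,s}(\D_{\alpha\beta})$. More precisely, there is
no constant $C$ such that
\begin{equation}\label{Estimate}
\|PF\|_{p,s}\le C\bigl(\|F\|_{p,s}+\|F\|_{L^2}\bigr)
\quad\text{for all }F\in C^\infty(\overline\D),
\end{equation}
and there is an $F\in W^{p,s}(\D)\cap L^2(\D)$ with $PF\notin W^{p,s}(\D)$.
\end{theorem}

Taking $p=2$, or taking $s=0$ and using the self-adjointness of $P$, we recover
the two consequences drawn in \cite{BS12}.

\begin{corollary}
The operator $P$ is unbounded on $W^{2,s}(\D_{\alpha\beta})$ for
$s\ge\frac{\pi}{2\alpha\ln\beta}$. It is unbounded on $L^p(\D_{\alpha\beta})$ for
$1<p<\infty$ with $\bigl|\frac1p-\frac12\bigr|\ge\frac{\pi}{2n\alpha\ln\beta}$.
\end{corollary}

Several ideas in the proof come from earlier work. Complex powers of $z_1$ are the
singular terms in the kernel expansions of \cite{Kiselman91,Barrett92,BS12}, and
our polydiscs follow the scaling in \cite{BS12}. Improving a function by
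subtracting a derivative that is orthogonal to $A^2(\D)$ is a device of Bell
\cite{Bell81}. A Dirichlet problem for an ordinary differential equation across
the annulus, akin to \eqref{ODE} below, governs the exceptional Sobolev orders in
\cite{Christ96}.

Section \ref{Geometry} collects the geometric facts that we need. The function $f$
is constructed in section \ref{Test}, and Theorem \ref{Theorem} is deduced in
section \ref{ProveThm}.

\section{Geometry Near the Critical Annulus}\label{Geometry}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and
$\chi=1$ on $[2,\infty)$. We write $\partial_l=\partial/\partial z_l$, and
$\nabla^k$ stands for all real derivatives of order $k$. Constants $C$ never
depend on the indices $j$ and $N$ used below. Put
\[L=2\alpha\ln\beta,\qquad \nu=\frac\pi L,\qquad \theta=2\alpha\ln|z_n|,\qquad
w=z_1e^{-i\theta},\qquad \rho=\theta(L-\theta).\]
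Note that $\eta=0$ exactly where $\rho\ge0$. The inequality $r<0$ reads
\begin{equation}\label{Domain}
|w|^2+|z'|^2+\eta<2\re w.
\end{equation}
Thus $\re w>0$, $0<|z_1|<2$ and $\eta<1$ on $\D$. Since $M>e$, the set
$\{\eta\le1\}$ is a compact subset of $\C\setminus\{0\}$. Hence $\D$ is bounded
and $\theta,w,\rho$ are smooth on $\overline\D$. The boundary is smooth: if
$r=\partial_1r=\dots=\partial_{n-1}r=0$ at a point, then $\eta=1$ and
$dr=d\eta\ne0$ there.

For $j\ge0$ define
\[A_j=\{z\in\D:2^{-j}\le|z_1|\le2^{2-j}\},\qquad
\zeta_j=\bigl(2^{-j}e^{iL/2},0,\sqrt\beta\bigr),\]
and let $E=\{z\in\D:\rho\le2|z_1|\}$. Let $Q_j$ be the polydisc with center
$\zeta_j$ and polyradius $\delta\,(2^{-j},2^{-j/2},\dots,2^{-j/2},1)$.

\begin{lemma}\label{Volumes}
The volumes of $A_j$ and $A_j\cap E$ are $O(2^{-jn})$ and $o(2^{-jn})$,
respectively, as $j\to\infty$. For a small fixed $\delta>0$ the polydiscs $Q_j$
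are disjoint and lie in $\D$.
\end{lemma}

\begin{proof}
On $A_j$ we have $|z'|^2+\eta\le2^{3-j}$ by \eqref{Domain}. So $(z_1,z')$ is
confined to a set of volume $C2^{-2j}2^{-j(n-2)}=C2^{-jn}$, while $z_n$ is
bounded. On $A_j\cap E$ the variable $z_n$ lies in the set where
$\eta\le\min(1,2^{3-j})$ and $\rho\le2^{3-j}$. These compact sets decrease to the
union of the circles $|z_n|=1$ and $|z_n|=\beta$, so their areas tend to zero.

If $\delta<1/3$, the projections of the $Q_j$ to the $z_1$-plane are disjoint. For
small $\delta$ we have $\eta=0$, $|w-2^{-j}|\le C\delta2^{-j}$ and
$|z'|^2\le C\delta2^{-j}$ on $Q_j$, with $C$ independent of $\delta$. Hence
$r\le2^{-j}(-1+C\delta)<0$ there.
\end{proof}

Next we introduce a vector field of type $(1,0)$ that is tangent to the boundary
over the annulus $1<|z_n|<\beta$:
\[X=\sum_{l=1}^nX_l\partial_l
=i(2-w)z_1\partial_1+i(1-w)\sum_{l=2}^{n-1}z_l\partial_l
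+\frac{z_n}{\alpha}\partial_n.\]
We have $X\theta=1$, $Xw=i(1-w)w$, $X\overline w=i\overline w$ and
$X|z'|^2=i(1-w)|z'|^2$. Where $\rho>0$ the defining function is
$r=|1-w|^2+|z'|^2-1$, and therefore
\begin{equation}\label{Tangent}
Xr=i(1-w)\bigl(-w(1-\overline w)-\overline w+|z'|^2\bigr)=i(1-w)\,r
\qquad\text{where }\rho>0.
\end{equation}
Let $Dv$ denote the divergence of $vX$, that is,
\begin{equation}\label{Div}
Dv=\sum_{l=1}^n\partial_l(X_lv)=Xv+\Bigl(\frac1\alpha+in(1-w)\Bigr)v.
\end{equation}

\begin{lemma}\label{Orthogonal}
Suppose that $v\in C^\infty(\D)$ vanishes where $\rho\le0$, and that $v$ and $Dv$
belong to $L^2(\D)$. Then $P(Dv)=0$.
\end{lemma}

\begin{proof}
Let $h\in A^2(\D)$, $\varepsilon>0$ and $t=-r/\varepsilon$. The function $\chi(t)$
has compact support in $\D$, and $X\overline h=0$. Integration by parts and
\eqref{Tangent} give
\[\int_\D\chi(t)\,(Dv)\,\overline h\,dV
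=-\int_\D i(1-w)\,t\chi'(t)\,v\,\overline h\,dV.\]
As $\varepsilon\to0$ we have $\chi(t)\to1$ and $t\chi'(t)\to0$, pointwise and
boundedly on $\D$. By dominated convergence, $Dv$ is orthogonal to $h$.
\end{proof}

\section{Test Functions}\label{Test}

By \eqref{Domain}, the open set $\{z_n\ne0,\ \re w>0\}$ contains
$\overline\D\setminus\{z_1=0\}$. On this set $\Log w+i\theta$ is a continuous, hence
holomorphic, logarithm of $z_1$; here $\Log$ is the principal branch. We use it to
define powers of $z_1$, and we put
\[u=z_1^a,\qquad a=\gamma+\frac{i}{2\alpha},\qquad \gamma=\nu-\frac n2.\]
The imaginary part of the logarithm is bounded on $\D$, so
$|\nabla^ku|\le C_k|z_1|^{\gamma-k}$. Lemma \ref{Volumes} gives
$\|u\|_{L^2(A_j)}\le C2^{-j\nu}$, and therefore $u\in A^2(\D)$.

\begin{proposition}\label{Preimage}
There is an $f\in L^2(\D)$ with $Pf=u$ that has the form $f=\sum_{j\ge0}f_j$,
where $f_j\in C^\infty(\overline\D)$ vanishes on $\D\setminus A_j$ and
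\begin{equation}\label{Small}
\|f_j\|_{q,k}=o\bigl(2^{j(k-\gamma-n/q)}\bigr)\qquad\text{as }j\to\infty
\end{equation}
for every integer $k\ge0$ and every $q\in[1,\infty)$.
\end{proposition}

\begin{proof}
We have $Xu=ia(2-w)u$, and $a$ was chosen so that $1/\alpha+i(n+2a)=2i\nu$. Hence
\eqref{Div} gives, for any smooth function $\phi$,
\[D(\phi u)=\bigl(X\phi+2i\nu\phi-i(n+a)w\phi\bigr)u.\]
Because $\nu L=\pi$, the function $\psi(\theta)=(1-e^{-2i\nu\theta})/(2i\nu)$
satisfies
\begin{equation}\label{ODE}
\psi'+2i\nu\psi=1,\qquad \psi(0)=\psi(L)=0.
\end{equation}
In particular, $\psi/\rho$ is a smooth function of $\theta\in\R$. Set
\[\xi=\frac{\rho}{|z_1|},\qquad v=\chi(\xi)\,\psi(\theta)\,u,\qquad f=u-Dv.\]
Using \eqref{ODE}, $X\theta=1$ and $X\xi=(L-2\theta)/|z_1|-i(1-w/2)\xi$, we find
\begin{equation}\label{Formula}
f=\Bigl(1-\chi(\xi)-\xi\chi'(\xi)\,b+i(n+a)\,w\,\psi\,\chi(\xi)\Bigr)u,
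\end{equation}
where $b=(L-2\theta)\psi/\rho-i(1-w/2)\psi$ is smooth on $\overline\D$.

The functions $\chi(t)$ and $t\chi'(t)$ are bounded, and their derivatives vanish
outside $[1,2]$. Where $1\le\xi\le2$ we have $|\rho|\le2|z_1|$, so the Leibniz rule
gives $|\nabla^k\xi|\le C_k|z_1|^{-k}$. By the chain rule, the derivatives of order
$k$ of $\chi(\xi)$ and $\xi\chi'(\xi)$ are $O(|z_1|^{-k})$ on $\D$. On the open set
$\D\setminus E$ we have $\xi>2$, and \eqref{Formula} reduces to
$f=i(n+a)e^{-i\theta}\psi\,z_1^{a+1}$. Thus
\begin{equation}\label{Pointwise}
|\nabla^kf|\le C_k|z_1|^{\gamma-k}\ \text{ on }\D,\qquad
|\nabla^kf|\le C_k|z_1|^{\gamma-k+1}\ \text{ on }\D\setminus E.
\end{equation}
In particular, $f$, $v$ and $Dv=u-f$ are bounded by $C|u|$ and so belong to
$L^2(\D)$. Lemma \ref{Orthogonal} now shows that $Pf=Pu=u$.

Finally, let $f_j=\bigl(\chi(2^j|z_1|)-\chi(2^{j-1}|z_1|)\bigr)f$. This function is
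smooth on $\overline\D$ and vanishes on $\D\setminus A_j$. The sum over $j\ge0$
telescopes to $f$, since $0<|z_1|<2$ on $\D$. By the Leibniz rule the $f_j$ satisfy
\eqref{Pointwise} uniformly in $j$, so
\[\|f_j\|_{q,k}\le C2^{j(k-\gamma)}
\bigl(\operatorname{vol}(A_j\cap E)^{1/q}
+2^{-j}\operatorname{vol}(A_j)^{1/q}\bigr).\]
Together with Lemma \ref{Volumes} this proves \eqref{Small}.
\end{proof}

\section{Proof of Theorem \ref{Theorem}}\label{ProveThm}

Let $1\le p<\infty$ and $s\ge0$; negative orders are covered in Remark
\ref{Negative}. Fix a positive integer $m>s$. We first compare Sobolev norms with
the norms of the sequence spaces $\ell^p_s$, given by
\[\|c\|_{\ell^p_s}=\Bigl(\sum_{j\ge0}|2^{js}c_j|^p\Bigr)^{1/p}.\]
We use the Stein--Weiss theorem on interpolation of weights
\cite[Theorems 5.4.1 and 5.5.3]{BerghLofstrom76}: for $1\le p<\infty$ and $0<t<1$,
both $(\ell^p_k,\ell^p_{k+1})_{t,p}$ and $[\ell^p_k,\ell^p_{k+1}]_t$ equal
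$\ell^p_{k+t}$, with equivalent norms. Consequently, a linear map
$\ell^p_k\to W^{p,k}(\D)$ or $W^{p,k}(\D)\to\ell^p_k$ that is bounded for
$k=0,\dots,m$ is also bounded with $s$ in place of $k$.

\begin{lemma}\label{Sobolev}
\begin{itemize}
\item[i.] Suppose that $g_j\in C^\infty(\overline\D)$ vanishes on $\D\setminus A_j$
and that $\|g_j\|_{p,k}\le2^{jk}$ for $j\ge0$ and $k=0,\dots,m$. Then
$\|\sum_jc_jg_j\|_{p,s}\le C\|c\|_{\ell^p_s}$ for all $c\in\ell^p_s$.
\item[ii.] For all holomorphic functions $h$ on $\D$,
\[\Bigl(\sum_{j\ge0}\bigl|2^{j(s-m-n/p)}\partial_1^mh(\zeta_j)\bigr|^p\Bigr)^{1/p}
\le C\|h\|_{p,s}.\]
\end{itemize}
\end{lemma}

\begin{proof}
No point lies in more than three of the sets $A_j$. Hence $c\mapsto\sum_jc_jg_j$ is
bounded from $\ell^p_k$ to $W^{p,k}(\D)$ for $k=0,\dots,m$, and (i) follows.

For (ii), fix a smooth function with compact support in the unit polydisc that is
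radial in each variable and has positive integral. Translate, dilate and normalize
it to obtain $\varphi_j\in C_0^\infty(Q_j)$ with $\int\varphi_j\,dV=1$. The volume
of $Q_j$ is a constant times $2^{-jn}$, so
$|\nabla^l\varphi_j|\le C_l2^{j(l+n)}$. For any $h\in L^p(\D)$ put
\[(Th)_j=(-1)^m2^{-j(m+n/p)}\int_\D h\,\partial_1^m\varphi_j\,dV.\]
If $h\in W^{p,k}(\D)$ with $0\le k\le m$, then $k$ integrations by parts and
H\"older's inequality give
\[|(Th)_j|\le C2^{-jk}\|\partial_1^kh\|_{L^p(Q_j)}.\]
The $Q_j$ are disjoint, so $T:W^{p,k}(\D)\to\ell^p_k$ is bounded for $k=0,\dots,m$.
Hence $T:W^{p,s}(\D)\to\ell^p_s$ is bounded. If $h$ is holomorphic, then
$(Th)_j=2^{-j(m+n/p)}\partial_1^mh(\zeta_j)$ by the mean value property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem}]
The hypothesis on $s$ says that $\kappa=s-\gamma-n/p$ is nonnegative. Therefore
\[S_N=\Bigl(\sum_{j=0}^N2^{j\kappa p}\Bigr)^{1/p}\to\infty
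\qquad\text{as }N\to\infty.\]
We test \eqref{Estimate} on $F_N=f_0+\dots+f_N\in C^\infty(\overline\D)$.

By \eqref{Small} there are positive numbers $\varepsilon_j\to0$ such that
$\|f_j\|_{p,k}\le c_j2^{jk}$ for $k=0,\dots,m$, where
$c_j=\varepsilon_j2^{-j(\gamma+n/p)}$. Lemma \ref{Sobolev}(i), applied to
$g_j=f_j/c_j$, yields
\begin{equation}\label{Upper}
\|F_N\|_{p,s}\le C\Bigl(\sum_{j=0}^N\varepsilon_j^p\,2^{j\kappa p}\Bigr)^{1/p}
=o(S_N).
\end{equation}
The case $q=2$, $k=0$ of \eqref{Small} reads $\|f_j\|_{L^2}=o(2^{-j\nu})$, so
\begin{equation}\label{Tail}
\|F_N\|_{L^2}\le C,\qquad \|f-F_N\|_{L^2}=o(2^{-N\nu}).
\end{equation}

To bound $PF_N$ from below, consider the seminorm
\[[h]_N=\Bigl(\sum_{j=0}^N
\bigl|2^{j(s-m-n/p)}\partial_1^mh(\zeta_j)\bigr|^p\Bigr)^{1/p}\]
on $A^2(\D)$. We have $|\partial_1^mu(\zeta_j)|=B\,2^{j(m-\gamma)}$ with
$B=\beta^{-1/2}|a(a-1)\cdots(a-m+1)|$, and $B>0$ because $a$ is not real. Thus
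$[u]_N=BS_N$. For any $h\in A^2(\D)$, the Cauchy estimates on $Q_j$ give
$|\partial_1^mh(\zeta_j)|\le C2^{j(m+n/2)}\|h\|_{L^2}$. Since
$s-n/p+n/2=\kappa+\nu$, it follows that
\[[h]_N\le C2^{N\nu}S_N\|h\|_{L^2}.\]
Now $u=PF_N+P(f-F_N)$ by Proposition \ref{Preimage}, and $P$ has norm one on
$L^2(\D)$. Using Lemma \ref{Sobolev}(ii) for the first term and \eqref{Tail} for
the second, we get
\[BS_N\le[PF_N]_N+[P(f-F_N)]_N\le C\|PF_N\|_{p,s}+o(S_N).\]
On the other hand, $\|F_N\|_{p,s}+\|F_N\|_{L^2}=o(S_N)$ by \eqref{Upper} and
\eqref{Tail}. So \eqref{Estimate} cannot hold.

If $P$ mapped the Banach space $W^{p,s}(\D)\cap L^2(\D)$ into $W^{p,s}(\D)$, its
graph would be closed, because $P$ is continuous on $L^2(\D)$. The closed graph
theorem would then give \eqref{Estimate}. This proves the last assertion.
\end{proof}

\begin{remark}\label{Negative}
For $p>2$ the hypothesis of Theorem \ref{Theorem} may allow $s<0$. For a positive
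integer $k$ let $W^{p,-k}(\D)$ be the dual of $W_0^{p',k}(\D)$, where
$1/p+1/p'=1$, and interpolate as before. The proof above applies unchanged once the
two maps in Lemma \ref{Sobolev} are known to be bounded at the order $-k$.

The distance $d(z)$ to the boundary is at most $|z_1|$, since
$(0,z',z_n)\notin\D$. Hardy's inequality
$\|d^{-k}\phi\|_{L^{p'}}\le C\|\phi\|_{p',k}$, valid for $\phi\in C_0^\infty(\D)$,
therefore gives $\|g\|_{p,-k}\le C\||z_1|^kg\|_{L^p}$. Hence
$\|\sum_jc_jg_j\|_{p,-k}\le C\|c\|_{\ell^p_{-k}}$.

Every $h\in W^{p,-k}(\D)$ is a finite sum of real derivatives, of order at most
$k$, of functions $h_\mu$ with $\sum_\mu\|h_\mu\|_{L^p}\le C\|h\|_{p,-k}$. Reading
the integral in $(Th)_j$ as a distributional pairing and moving these derivatives
onto $\varphi_j$, we get $|(Th)_j|\le C2^{jk}\sum_\mu\|h_\mu\|_{L^p(Q_j)}$. Hence
$\|Th\|_{\ell^p_{-k}}\le C\|h\|_{p,-k}$.
\end{remark}

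\begin{remark}
Pseudoconvexity was not used. The proof also works for $n=2$, with the variable
$z'$ omitted, and then gives the theorem of \cite{Barrett92} along with its $L^p$
version.
\end{remark}

\end{document}
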